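\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Xp}{X_E^-(p)}
\newcommand{\oE}{\overline{E}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ok}{\overline{k}}
\newcommand{\sW}{\sigma_{\mathrm W}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
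\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Local points on twists of $X(p)$ over every $\ell$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil pairing, modular curves, local points, Hasse invariant}
\subjclass[2020]{Primary 11G07. Secondary 11G05, 11G18}

\begin{abstract}
Let $p\ge 7$ be a prime and $K$ a finite extension of $\Q_\ell$. We determine the elliptic curves $E/K$ for which the twist $X_E^-(p)$ of $X(p)$ has no $K$-point, with no restriction on $\ell$, on the residue field or on the ramification of $K$. This extends the classification of Freitas and Mocanu for $K=\Q_\ell$, and decides the local solubility of $X_E^-(p)$ over every number field.

More generally, we list all twists of $X(p)$ that have a $K$-point. This amounts to listing the Galois modules with a pairing that occur as the $p$-torsion of an elliptic curve over $K$. For $\ell=p$ the list is given in terms of the Hasse invariant and the Eisenstein series $E_{p+1}$.
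\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge7$ be a prime and $E$ an elliptic curve over a field of characteristic zero. The twist $\Xp$ of the modular curve $X(p)$ classifies elliptic curves $E'$ with an isomorphism $E[p]\to E'[p]$ that raises the Weil pairing to a fixed non-square power. It has no obvious rational point, and the first obstructions to look for are local. We answer the following question.

\begin{question}\label{Q}
Let $K$ be a finite extension of $\Q_\ell$. For which $E/K$ does $\Xp$ have a $K$-point? More generally, which twists of $X(p)$ have a $K$-point?
\end{question}

Freitas and Mocanu \cite[Theorems 1.2 and 1.3]{FM} settled the first part for $K=\Q_\ell$. They use the symplectic criteria of Freitas--Kraus \cite{FK}, the inertial types of Demb\'el\'e--Freitas--Voight \cite{DFV} and explicit curves over $\Q_2$ and $\Q_3$. For $\ell=p$ they use Kraus' Serre weights \cite{Kraus} and Raynaud's extension theorem, which requires small ramification. Concerning the second part, Calegari \cite{Cal} showed that a mod $p$ representation with cyclotomic determinant need not come from an elliptic curve. Castro-Moreno, Florit and Freitas \cite{CFF} classified the inertial types of elliptic curves over all $\ell$-adic fields. The $p$-torsion of elliptic curves over $\Q_p$ was studied by Serre \cite{Serre}, Kraus \cite{Kraus} and Ozeki--Yoshida \cite{OY}. We know of no earlier answer to Question~\ref{Q} for general $K$.

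Let $k$ be the residue field of $K$, with $q=\ell^f$ elements, and let $\Delta$ be the discriminant of an equation for $E$. If $E$ has potentially good reduction, let $e$ be its semistability defect. If $e\le 2$, let $a$ be the trace of Frobenius of a quadratic twist of $E$ with good reduction; its sign will not matter.

\begin{theorem}\label{thm:away}
Let $K/\Q_\ell$ be finite with $\ell\ne p$, and let $E/K$ be an elliptic curve. Then $\Xp(K)=\emptyset$ if and only if $E$ has potentially good reduction and satisfies the conditions in its row of Table~\ref{t:away}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c||p{12cm}|}
\hline
$e$ & Conditions\\ \hline
$1,2$ & $p\equiv3\pmod 4$ and $q\not\equiv1\pmod p$;\newline
$4q-a^2=pn^2$ with $n\in\Z_{\geq 1}$, and $(r/p)=1$ for all primes $r\mid n$;\newline
$\ell$ divides every integer $a'\ne a$ with $a'\equiv a\pmod p$ and $a'^2<4q$\\ \hline
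$3,6$ & $(3/p)=(\ell/p)=1$;\newline
$q\equiv2\pmod 3$ if $\ell\ne3$, and $\Delta$ is not a square in $K$ if $\ell=3$\\ \hline
$4$ & $(2/p)=(\ell/p)=1$;\newline
$q\equiv3\pmod 4$ if $\ell\ne2$, and $K(E[3])/K$ is non-abelian if $\ell=2$\\ \hline
$8,12,24$ & $(\ell/p)=1$\\ \hline
\end{tabular}
\medskip
\caption{The cases with $\Xp(K)=\emptyset$ when $\ell\neq p$.}\label{t:away}
\end{table}

The first row involves only $a$ and $q$, so the condition on the endomorphism ring in \cite{FM} can be dropped. As in \cite{FM}, most points come from isogenies of non-square degree. In the wild cases we replace the tables of curves by a lifting statement (Proposition~\ref{prop:lift}), whose proof uses that $X(5)$ has genus zero.

Now let $\ell=p$. Normalize the valuation by $v(K^\times)=\Z$ and put $\nu=v(p)$. For an equation $y^2=x^3+a_4x+a_6$ define two polynomials in $a_4,a_6$:
\begin{itemize}
\item $A$ is the coefficient of $x^{p-1}$ in $(x^3+a_4x+a_6)^{(p-1)/2}$;
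\item $B$ is the coefficient of $z^{p-1}$ in $\wp(z)=z^{-2}-\frac{a_4}{5}z^2-\frac{a_6}{7}z^4+\cdots$.
\end{itemize}
Both are $p$-integral. Modulo $p$ they are the Hasse invariant and $E_{p+1}/12$. Write $K^{\times n}$ for the $n$-th powers in $K^\times$, embed $k^\times$ in $K^\times$ by Teichm\"uller lifts, and set
\begin{equation}\label{eq:AB}
\cA=\bigcup_{\oE\text{ ordinary}}A(\oE)\,K^{\times (p-1)/\#\Aut\oE},\qquad
\cB=\bigcup_{\oE\text{ supersingular}}B(\oE)\,K^{\times (p+1)/\#\Aut\oE}.
\end{equation}
Here $\oE$ runs over the equations of elliptic curves over $k$, and $\Aut\oE$ is taken over $\ok$. Put $D=3\Z$ if $p\equiv1\pmod3$, and $D=2\Z\cup3\Z$ otherwise. To an equation for $E/K$ attach
\[
\delta=v(\Delta),\qquad \delta^*=-\delta-\frac{12\nu}{p+1},\qquad m=(p+1)v(A)-\frac{p^2-1}{12}\,\delta\in\Z\cup\{\infty\},
\]
\[
\Sigma=\Big\{\delta'\in D:\ \delta'\ge\delta\ \text{ and }\ m-\frac{p^2-1}{12}(\delta'-\delta)\in\{p,2p,\dots,(\nu-1)p\}\Big\}.
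\]

\begin{theorem}\label{thm:atp}
Let $K/\Q_p$ be finite and let $E/K$ be an elliptic curve. Then $\Xp(K)=\emptyset$ if and only if
\begin{itemize}
\item[(S)] $f$ is odd, $E$ has potentially supersingular reduction, and either $p\equiv7\pmod 8$, or $p\equiv11\pmod{24}$ and $3\nmid\delta$,
\end{itemize}
and $E$ satisfies the conditions in its row of Table~\ref{t:atp}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c||p{12cm}|}
\hline
$m$ & Conditions\\ \hline
$m>p\nu$ & $\delta^*-\delta\notin12\Z$;\newline
$\delta^*\notin D$ or $\sqrt p\notin K$;\newline
$\delta^*\notin3\Z$ if $p\equiv3\pmod 8$\\ \hline
$m=p\nu$ & $f=1$, \ $-4p/A^2\in K^{\times(p-1)}$, \ $A/2\notin\cA$, \ $\Sigma=\emptyset$\\ \hline
$m<p\nu$ & $A\notin\cA$, \ $\Sigma=\emptyset$\\ \hline
\end{tabular}
\medskip
\caption{The cases with $\Xp(K)=\emptyset$ when $\ell=p$ and (S) holds.}\label{t:atp}
\end{table}

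The table imposes nothing when $p$ is large compared with $\nu$. The exceptional behaviour of $p=7$ and $p=11$ in \cite{FM} is the part of it that is visible when $\nu=1$.

\begin{corollary}\label{cor:large}
If $p>12\nu$, then $\Xp(K)=\emptyset$ if and only if \textup{(S)} holds. For every prime $p=12\nu-1$ this equivalence fails for some $K$ and $E$.
\end{corollary}

\begin{corollary}\label{cor:global}
Let $E$ be an elliptic curve over a number field. Then $\Xp$ has points over all completions if $p\equiv5\pmod{24}$, or if $E$ is semistable and $p\equiv1\pmod4$.
\end{corollary}

We turn to the second part of Question~\ref{Q}. A \emph{symplectic module} is a two-dimensional $\F_p$-representation $V$ of $G_K$ with an equivariant non-degenerate alternating pairing to $\mu_p$. It defines a twist $X_V$ of $X(p)$. We say that $V$ is of \emph{Tate type} if it has a one-dimensional quotient on which $G_K$ acts through $\{\pm1\}$.

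For $\ell=p$ we use two families, defined in Section~\ref{ss:families}. The module $V(\theta,w)$ is an extension of the Kummer character of $\theta$, where $\theta^{p-1}\in K$. Its extension class is the Artin--Hasse exponential of an element $w\in K\theta^2$ with $v(w)>0$. The module $W(\alpha,\beta)$ consists of the leading terms of the roots of $pX+\alpha X^p-\beta^{p-1}X^{p^2}$, with pairing $1+\beta(XY^p-X^pY)$.

\begin{theorem}\label{thm:all}
Let $K/\Q_\ell$ be finite. Every twist of $X(p)$ with a $K$-point is of the form $X_V$. Moreover, $X_V(K)\ne\emptyset$ if and only if $V$ is of Tate type or is isomorphic to one of the following.
\begin{enumerate}
\item For $\ell\ne p$: the twist of $\oE[p]$ by a class in $H^1(G_K,\Aut\oE)$, where $\oE$ is an elliptic curve over $k$.
\item For $\ell=p$:
\begin{enumerate}
\item $V(\theta,w)$ with $\theta^{p-1}\in\cA$;
\item $V(\theta,w)$ with $w\in\cB\,\theta^{p+1}$ and $v(w)<\nu(p+1)/(p-1)$;
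\item $W(\alpha,\beta)$ with $\beta\in\cB$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The main work is the supersingular case of (2). We show that one power series on the formal group computes both the Weil pairing and the extension class of $E[p]$, and that its leading coefficient modulo $p$ is $B$. Since $A$ and $B$ are local coordinates at each supersingular point, Hensel's lemma then shows that every candidate module occurs.

Recovering the Weil pairing from the theorem of the cube is an idea of Breen \cite{Breen}; see also \cite{AS}. The expression $XY^p-X^pY$ is familiar from Edixhoven's stable model of $X(p)$ \cite{Edix}. The behaviour of $E_{p+1}$ under supersingular isogenies is due to Robert \cite{Robert}. The proofs use no computer calculations. We do not treat composite level.

\section{Notation}

Throughout, $p\ge7$ is a prime and $K$ is a finite extension of $\Q_\ell$, with $k,q,f,v$ as above. For a finite extension $L/K$ we write $G_L$, $\cO_L$, $\fm_L$, $k_L$ for its absolute Galois group, ring of integers, maximal ideal and residue field. We extend $v$ to $\oK$ and write $x\approx x'$ if $v(x/x'-1)>0$.

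The mod $p$ cyclotomic character is $\chi_p$, and $r_p\in\F_p^\times$ is a fixed non-square. When $\ell=p$ we identify $\F_p^\times$ with $\mu_{p-1}\subset\Z_p$. The Weil pairing is normalized as in \cite[III.8]{Sil}: $e_p(P,Q)=g(X+P)/g(X)$, where $g$ has divisor $[p]^*((Q)-(O))$. Isomorphisms of symplectic modules are required to preserve the pairing.

\section{Background on $X_V$}

\subsection{Twists}
The open curve $Y_V\subset X_V$ is the fine moduli space of elliptic curves $E$ with an isomorphism $V\to E[p]$. A smooth curve with a $K$-point has infinitely many. Hence $X_V(K)\ne\emptyset$ if and only if $V\simeq E[p]$ for some $E/K$, and we then call $V$ \emph{realizable}. This property is invariant under quadratic twists. Let $V^-$ be $V$ with its pairing raised to the power $r_p$, so that $\Xp=X_{E[p]^-}$.

\begin{lemma}\label{lem:twist}
A twist $X$ of $X(p)$ with a $K$-point is isomorphic to $X_{E[p]}$ for some $E/K$.
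\end{lemma}

\begin{proof}
For $p\ge7$ the geometric automorphism group of $X(p)$ is $\mathrm{PSL}_2(\F_p)$ \cite{BKX}, so the $j$-map of $X$ is defined over $K$. Choose $x\in X(K)$ with $j(x)\ne0,1728,\infty$, and $E/K$ with $j(E)=j(x)$. Exactly one $\oK$-isomorphism $X\to X_{E[p]}$ over the $j$-line sends $x$ to $(E,\mathrm{id})$. By uniqueness it is defined over $K$.
\end{proof}

The next facts are basic to \cite{FK} and \cite{FM}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item An isogeny $E\to E'$ of degree $n$ prime to $p$ gives $E'[p]\simeq E[p]$ if $(n/p)=1$, and $E'[p]\simeq E[p]^-$ otherwise.
\item If $G_K$ acts on $V$ through an abelian group of order prime to $p$, then $V\simeq V^-$.
\item If $V$ is absolutely irreducible, or some element of $G_K$ acts non-semisimply, then $V\not\simeq V^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isogeny raises the pairing to its degree, and a linear automorphism raises it to its determinant. In (2) the image lies in a Cartan subgroup, on which the determinant is surjective. In (3) every matrix commuting with the image has a double eigenvalue.
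\end{proof}

\subsection{Reducible modules}\label{ss:kummer}
Let $C\subset V$ be a stable line. Let $\chi$ be the character of $V/C$, let $L$ be the field it cuts out, and take $y\in V\setminus C$. Then $\sigma\mapsto\langle\sigma y,y\rangle$ is a cocycle $G_L\to\mu_p$. Its class $\tau\in L^\times/L^{\times p}$ is the \emph{Kummer class} of $(C,y)$.

Replacing $y$ by $cy$ raises $\tau$ to the power $c^2$, and replacing $V$ by $V^-$ raises it to the power $r_p$. We have $\tau=1$ if and only if $C$ has a stable complement. As $p\nmid[L:K]$, restriction identifies $H^1(G_K,\mu_p\otimes\chi^{-2})$ with the classes such that $\sigma\tau=\tau^{\chi(\sigma)^2}$ for all $\sigma$. So each of these classes comes from a triple $(V,C,y\bmod C)$, unique up to isomorphism.

Every class in $K^\times/K^{\times p}$ contains a Tate parameter. Therefore:

\begin{lemma}\label{lem:tate}
The modules $E[p]$ with $E/K$ potentially multiplicative are exactly the modules of Tate type. If $V$ is of Tate type, so is $V^-$.
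\end{lemma}

\section{Lifting reduction data}

A \emph{reduction datum} is an elliptic curve $\oE/\ok$ with an action of $G_K$ that fixes the origin and lies over the action on $\ok$. We require an open subgroup to act through a model of $\oE$ over a finite field. Equivalently, a datum is the twist of an elliptic curve over $k$ by a class in $H^1(G_K,\Aut\oE)$.

A curve $E/K$ with potentially good reduction has a datum $\oE$, and $E[N]\simeq\oE[N]$ for $\ell\nmid N$ \cite[proof of Theorem 2]{ST}. Inertia acts through a subgroup $\Phi\subset\Aut\oE$ of order $e$, which acts faithfully on $\oE[N]$ for $N\ge3$. Lemma~\ref{lem:basic}(1) also holds for equivariant isogenies of data when $\ell\ne p$.

\begin{proposition}\label{prop:lift}
Every reduction datum comes from an elliptic curve over $K$.
\end{proposition}

\begin{proof}
Take $N=5$, or $N=3$ if $\ell=5$. Let $M=\oE[N]$ and let $X_M$ be the corresponding twist of $X(N)$. Let $L$ be the fixed field of the elements of $G_K$ acting on $M$ as $\pm1$, and put $\Gamma=\Gal(L/K)$.

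Over $L$, the curve $X_M$ is a component of the modular curve of full level $N$. So it has a smooth proper model $\cX/\cO_L$ with fibres of genus zero \cite{KM}. The group $\Gamma$ acts semilinearly on $\cX$, and $X_M(K)=\cX(\cO_L)^\Gamma$. Its inertia subgroup $\Gamma_0\simeq\Phi/(\Phi\cap\{\pm1\})$ acts faithfully on the special fibre, by changing the level structure.

The pair $(\oE,\mathrm{id})$ is a $\Gamma$-fixed point $\bar x\in\cX(k_L)$. It suffices to lift it to $\cX(\cO_L)^\Gamma$. Indeed, a lift gives a curve over $K$ whose reduction is identified with $\oE$ compatibly with the $N$-torsion. This identification is equivariant because level $N$ structures are rigid.

Suppose that $\ell\nmid\#\Gamma_0$. The lifts of a fixed point modulo $\fm_L^i$ to a point modulo $\fm_L^{i+1}$ form a torsor under a $k_L$-line with semilinear $\Gamma$-action. The group $H^1(\Gamma,\cdot)$ of this line vanishes, by inflation--restriction and Hilbert's Theorem 90. So $\bar x$ lifts step by step.

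Suppose that $\Gamma_0$ has an element of order $\ell$. Then $\ell\le 3$ and $N=5$. An automorphism of order $\ell$ of $\mathbb P^1$ in characteristic $\ell$ has only one fixed point, so every $K$-point of $X_M$ reduces to $\bar x$. Such a point exists, as shown by Shepherd-Barron and Taylor \cite{SBT}: the Hodge bundle is a line bundle of odd degree $60/12=5$ on the conic $X_M$, defined over $K$.
\end{proof}

\section{The case of good reduction}

In this section $\ell\ne p$. Call an elliptic curve $\oE/k$ \emph{non-semisimple} if Frobenius acts non-semisimply on $\oE[p]$. Its trace $a$ then satisfies $p\mid a^2-4q\ne0$.

By \cite[Theorem 4.1]{Wat}, supersingular curves have $a^2\in\{0,q,2q,3q,4q\}$, and every integer prime to $\ell$ with square less than $4q$ is the trace of an ordinary curve. In particular, non-semisimple curves are ordinary. Consider the condition
\begin{equation}\label{eq:dagger}
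p\equiv3\ (\mathrm{mod}\ 4),\qquad 4q-a^2=pn^2,\qquad (r/p)\ne-1\text{ for all primes }r\mid n.
\end{equation}

\begin{lemma}\label{lem:class}
Let $\oE/k$ be non-semisimple with trace $a$. There is a curve $\oE'/k$ of trace $a$ with $\oE'[p]\simeq\oE[p]^-$ if and only if \eqref{eq:dagger} fails.
\end{lemma}

\begin{proof}
Put $P(T)=T^2-aT+q$. For a prime $r\nmid\ell p$, the curve $\oE$ has a rational subgroup of order $r$ if and only if $P$ has a root modulo $r$. If this happens for some $r$ with $(r/p)=-1$, take the quotient for $\oE'$. Otherwise, almost all primes that split in $\Q(\sqrt{a^2-4q})$ are squares modulo $p$. By Chebotarev's theorem this imaginary field lies in $\Q(\mu_p)$. Since $P$ has a root modulo every prime factor of $a^2-4q$, we obtain \eqref{eq:dagger}.

Conversely, assume \eqref{eq:dagger}. If $P$ has a root modulo a prime $r\ne p$, then $r\mid n$ or $r$ splits in $\Q(\sqrt{-p})$. Either way $(r/p)=1$. This applies in particular to $r=\ell$.

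Suppose that $\oE'$ exists. Both $p$-adic Tate modules are free of rank one over $\Z_p[T]/(P)$. By Tate's isogeny theorem \cite{Tate} there is a $k$-isogeny $\oE\to\oE'$ of degree prime to $p$. One of least such degree is not divisible by any integer greater than $1$. So each prime $r\ne\ell$ dividing its degree gives a rational subgroup of order $r$. The degree is therefore a square modulo $p$, and $\oE[p]\simeq\oE[p]^-$. This contradicts Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{theorem}\label{thm:good}
Let $E/K$ have good reduction. Then $\Xp(K)=\emptyset$ if and only if the first row of Table~\ref{t:away} holds.
\end{theorem}

\begin{proof}
Suppose that $\Xp(K)=\emptyset$. By Lemma~\ref{lem:basic}(2) the reduction of $E$ is non-semisimple, with eigenvalue $a/2$. If $q\equiv1\pmod p$, this eigenvalue is $\pm1$ and $E[p]$ is of Tate type. So $q\not\equiv1\pmod p$. Lemma~\ref{lem:class} and Proposition~\ref{prop:lift} give \eqref{eq:dagger}.

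Let $a'\equiv a\pmod p$ with $a'^2<4q$ and $\ell\nmid a'$. We show that $a'=a$, following the idea of \cite[\S5]{FM}. Take a curve $\oE'/k$ of trace $a'$. After an isogeny of $p$-power degree, we may assume that its Tate module is generated by one element under Frobenius. Then $\oE'[p]$ and $E[p]$ are isomorphic Galois modules. Since $E[p]^-$ is not realizable, we have $\oE'[p]\simeq E[p]$, and Lemma~\ref{lem:class} shows that $a'$ also satisfies \eqref{eq:dagger}.

Both Frobenius elements thus lie in $\Q(\sqrt{-p})$. They have norm $\ell^f$ and trace prime to $\ell$, so each generates the $f$-th power of a prime above $\ell$. The only units are $\pm1$, so $a'=\pm a$. As $p\nmid a$, we get $a'=a$.

It remains to see that $p\nmid n$. Otherwise $4q\ge p^3$, and the interval $(-2\sqrt q,2\sqrt q)$ has length greater than $4p$. It then contains four consecutive terms of the progression $a+p\Z$. At least two of them are prime to $\ell$, contrary to what we just proved.

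Conversely, assume the first row. Then $p$ divides $a^2-4q$ exactly once, so the reduction of $E$ is non-semisimple. As $q\not\equiv1\pmod p$, the module $E[p]$ is not of Tate type. A curve realizing $E[p]^-$ therefore has potentially good reduction, and in fact good reduction, because $E[p]$ is unramified. Its reduction is non-semisimple, hence ordinary, with trace congruent to $a$. So the trace equals $a$, which contradicts Lemma~\ref{lem:class}.
\end{proof}

\section{The case of semistability defect $e\ge3$}

Let $\ell\ne p$, and let $E/K$ have potentially good reduction with $e\ge3$ and datum $\oE$. A lift of Frobenius acts on $\oE(\ok)$ as an endomorphism $\phi$ of degree $q$ that normalizes $\Phi$. Let $R\subset\End(\oE)$ be the ring generated by $\Phi$ and $\phi$.

\begin{lemma}\label{lem:R}
If $R$ is commutative, then $\Xp(K)\ne\emptyset$. If not, then $\oE$ is supersingular and $E[r]$ is absolutely irreducible for all primes $r\ge5$ with $r\ne\ell$. In that case, any $E'/K$ whose $p$-torsion is isomorphic to $E[p]$ as a Galois module has $T_pE'\simeq T_pE$.
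\end{lemma}

\begin{proof}
If $R$ is commutative, it is $\Z[i]$ or $\Z[\zeta_3]$. Then $(R/pR)^\times$ is abelian of order prime to $p$, and Lemma~\ref{lem:basic}(2) applies.

Otherwise $R_\Q=R\otimes\Q$ is a quaternion algebra, so $\oE$ is supersingular and $T_rE\otimes\Q_r$ is absolutely irreducible. A power of $\phi$ commutes with $\Phi$ and is therefore central. Hence $\Phi$ and $\phi$ generate a finite subgroup of $R_\Q^\times/\Q^\times$. Its elements $x$ have order dividing $4$ or $6$, because $x/\bar x$ is a root of unity in a quadratic field. So its order is prime to $r$.

Twist $T_rE$ by the character $G_K\to1+r\Z_r$ that makes the determinant have order prime to $r$. This character does not depend on $E$. The image becomes finite of order prime to $r$. For such groups, reduction modulo $r$ preserves absolute irreducibility and determines the lattice.

Finally, $E'$ is not potentially multiplicative, since $E'[p]$ is irreducible. It has the same defect as $E$ and a non-abelian image. So the preceding argument applies to both curves with $r=p$.
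\end{proof}

\begin{theorem}\label{thm:e3}
We have $\Xp(K)=\emptyset$ if and only if $E$ satisfies its row of Table~\ref{t:away}.
\end{theorem}

\begin{proof}
If $e\in\{8,12,24\}$, then $\Phi$ is non-abelian and so is $R$. Otherwise $\Phi$ is cyclic. Let $\zeta\in\Phi$ have order $3$ or $4$. Then $R$ is non-commutative if and only if $\phi\zeta\phi^{-1}=\zeta^{-1}$. If $\ell$ does not divide the order of $\zeta$, the tame relation gives $\phi\zeta\phi^{-1}=\zeta^q$. In the two wild cases, $\langle\zeta\rangle$ acts faithfully on $E[2]$ for $\ell=3$ and on $E[3]$ for $\ell=2$. Then $R$ is non-commutative if and only if the corresponding torsion field is non-abelian. For $E[2]$ this means that $\Delta$ is not a square. So the second lines of the rows $e=3,6$ and $e=4$ say precisely that $R$ is non-commutative. By Lemma~\ref{lem:R} we may assume this.

Let $S$ consist of $\ell$ and the primes $r\ne\ell$ for which $E[r]$ is reducible. By Lemma~\ref{lem:R}, such $r$ is $2$ or $3$. An automorphism of order $3$ has no eigenline in $\oE[2]$ and exactly one in $\oE[3]$. One of order $4$ has no eigenline in $\oE[3]$ and exactly one in $\oE[2]$. When $\Phi$ is cyclic, these unique eigenlines are stable under $\phi$. Thus
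\[
S=\{3,\ell\}\ \ (e=3,6),\qquad S=\{2,\ell\}\ \ (e=4),\qquad S=\{\ell\}\ \ (e=8,12,24).
\]
We must show that $\Xp(K)=\emptyset$ if and only if all primes of $S$ are squares modulo $p$.

Each $r\in S$ is the degree of an equivariant isogeny from $\oE$ to another datum. For $r=\ell$ take the Frobenius isogeny $\oE\to\oE^{(\ell)}$. If $(r/p)=-1$, Proposition~\ref{prop:lift} shows that $E[p]^-$ is realizable.

Conversely, let $E'$ realize $E[p]^-$. Both data are supersingular, so
\[
\Hom(\oE,\oE')\otimes\Z_p=\Hom(T_pE,T_pE').
\]
The equivariant homomorphisms form a saturated subgroup of $\Hom(\oE,\oE')$, defined by linear equations. By Lemma~\ref{lem:R} it has rank one, and a generator $\psi$ is an isomorphism on $T_p$. As $\psi$ is not divisible by any integer greater than $1$, all prime factors of $\deg\psi$ lie in $S$. By Lemma~\ref{lem:basic}, $\deg\psi$ is not a square modulo $p$.
\end{proof}

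\section{The case of $\ell=p$}

\subsection{The Weil pairing on the formal group}
Let $\Lambda=\Z_p[a_4,a_6]$, where $a_i$ has weight $i$. Consider the formal group of $y^2=x^3+a_4x+a_6$ over $\Lambda$, with logarithm $z$, so that $x=\wp(z)$. Starting from $t_0=-x/y$, we use the parameter
\[
t=\frac1{p-1}\sum_{\zeta\in\mu_{p-1}}\zeta^{-1}[\zeta](t_0).
\]
It satisfies $[\zeta](t)=\zeta t$. Hence $z$ and $[p](t)$ involve only powers $t^i$ with $i\equiv1\pmod{p-1}$.

Modulo $p$ we have $[p](t)=At^p+\cdots$, and modulo $(p,A)$ it is a series in $t^{p^2}$. By Igusa's theorem $A$ has simple zeros, that is, $dA\ne0$ at every supersingular point $(a_4,a_6)\in\ok^2$. For these facts see \cite[\S12.4]{KM}.

All our series are isobaric when $t$ and $z$ have weight $-1$. Let $E/K$ have potentially good reduction and let $v(u)=\delta/12$. We may evaluate the series either on the given equation or on the \emph{good equation}, which has coefficients $a_4/u^4$, $a_6/u^6$ and parameter $ut$. Let $\hat E$ be the group of points reducing to $O$ on the good equation. For $P\in\hat E$ put $v_0(P)=v(ut(P))>0$. We write $F(P,Q)$ for $F(t(P),t(Q))$, and similarly for other series.

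\begin{proposition}\label{prop:F}
We have $B\in\Lambda$. There is a series $F\in\Lambda[[t_1,t_2]]$ of weight $0$ with
\begin{equation}\label{eq:F}
F\equiv1+B\,t_1^pt_2\pmod{p,\ \text{degree}\ge p+3}
\end{equation}
and with the following properties, for every $E/K$ with potentially good reduction.
\begin{enumerate}
\item For $P,Q\in\hat E[p]$ we have $e_p(P,Q)=F(Q,P)/F(P,Q)$.
\item Let $\varphi:E_1\to E$ be a $K$-isogeny of degree $p$. Let $y\in E_1[p]$ be such that $Q=\varphi(y)$ is a non-zero point of $\hat E$. Then the Kummer class of $(\ker\varphi,y)$ is $F(Q,Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sW$ be the Weierstrass sigma function, and put $s(z)=\sW(z)/t(z)=\exp\sum_js_jz^j$. The coefficient $s_j\in\Lambda[1/p]$ has weight $j$, so it vanishes unless $j\ge4$ is even. With $z_i=z(t_i)$, put
\[
\Theta(t_1,t_2,t_3)=\frac{s(z_1+z_2+z_3)\,s(z_1)s(z_2)s(z_3)}{s(z_1+z_2)\,s(z_1+z_3)\,s(z_2+z_3)}.
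\]
The same quotient formed with $\sW$ is the rational function on $E^3$ given by the theorem of the cube. That theorem holds over the base $\Lambda[1/\Delta]$, and $t$ generates the ideal of the origin in the formal group; see \cite{Breen} or \cite{AHS}. This has two consequences. First, $\Theta$ has coefficients in $\Lambda[1/\Delta]\cap\Lambda[1/p]=\Lambda$. Second, for $P_1,P_2\in\hat E$ the function
\[
Y\longmapsto\Theta(P_1,P_2,Y)\,\frac{t(P_1+P_2+Y)\,t(Y)}{t(P_1+Y)\,t(P_2+Y)}
\]
on $\hat E$ is the restriction of a rational function with divisor $(-P_1-P_2)+(O)-(-P_1)-(-P_2)$. Define
\[
F=\prod_{i=1}^{p-1}\Theta(t_1,[i](t_1),t_2)=\frac{s(pz_1+z_2)}{s(pz_1)\,s(z_2)}\left(\frac{s(z_1)\,s(z_2)}{s(z_1+z_2)}\right)^p.
\]
Then for $P\in\hat E[p]$ the function
\begin{equation}\label{eq:RP}
R_P(Y)=F(P,Y)\,\big(t(Y)/t(P+Y)\big)^p
\end{equation}
is the restriction of a rational function over $K(P)$ with divisor $p(O)-p(-P)$.

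We prove \eqref{eq:F}, working in degrees at most $p+2$. In these degrees $\log\Theta$ and $\log F$ are integral, because $\Theta-1$ has order at least $4$. We may also replace $z_i$ by $t_i$, because $z=t+O(t^p)$ and $s_j=0$ for $j<4$.

The coefficient of $t_1t_2t_3^{j-2}$ in $\log\Theta$ is $j(j-1)s_j$. So $s_j\in\Lambda$ for $j\le p-1$. The series $\log(t/z)$ involves only powers of $z^{p-1}$, and $(\log\sW)''=-\wp$. Hence $s_{p+1}=-B/(p(p+1))$. Now $\log F=\sum s_jP_j(t_1,t_2)$, where
\[
P_j=(pt_1+t_2)^j-(pt_1)^j-t_2^j-p\big((t_1+t_2)^j-t_1^j-t_2^j\big)\in p\Z[t_1,t_2].
\]
The coefficient of $t_1^pt_2$ in $\log F$ is $(1-p^{p-1})B$, so $B\in\Lambda$. The terms with $j\le p-1$ vanish modulo $p$, and $P_{p+1}/p\equiv-t_1^pt_2\pmod p$. Exponentiating gives \eqref{eq:F}.

For (1) we use the classical formula
\[
e_p(P,Q)=\frac{R_Q(P+S)\,R_P(S)}{R_Q(S)\,R_P(Q+S)},
\]
valid for a general point $S$. To check it with our normalization, work over $\mathbb C$ and let $\eta$ be the quasi-period map. Up to a constant, $R_Q(z)=e^{\eta(pQ)z}\sW(z)^p/\sW(z+Q)^p$, and both sides equal $\exp(\eta(pQ)P-\eta(pP)Q)$. Now substitute \eqref{eq:RP}. The factors involving $t$ cancel, and letting $S\to O$ gives (1).

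For (2), put $L=K(Q)$. The dual isogeny $\hat\varphi$ kills $Q$, so $\varphi^*((O)-(-Q))$ is the divisor of some $g\in L(E_1)$. Then $R_Q\circ\varphi$ is a constant multiple of $g^p$. The divisor $\hat\varphi^*((y)-(O))$ is linearly equivalent to $(O)-(-Q)$, so $e_p(P,y)=g(X+P)/g(X)$ for $P\in\ker\varphi$.

Take $S\in E_1(L)\setminus\{O\}$ close to $O$ and put $\gamma=g(y+S)/g(S)$. For $\sigma\in G_L$ we get $\sigma\gamma/\gamma=e_p(\sigma y-y,y)=e_p(\sigma y,y)$. So the Kummer class is that of
\[
\gamma^p=\frac{R_Q(Q+\varphi S)}{R_Q(\varphi S)}\equiv\frac{F(Q,Q+\varphi S)}{F(Q,\varphi S)}\pmod{L^{\times p}}.
\]
The last quotient tends to $F(Q,Q)$ as $S\to O$, and $L^{\times p}$ is open.
\end{proof}

Let $\AH(X)=\exp\sum_{i\ge0}X^{p^i}/p^i\in1+X+X^2\Z_p[[X]]$ be the Artin--Hasse exponential. It satisfies $\AH(\zeta X)=\AH(X)^\zeta$ for $\zeta\in\mu_{p-1}$.

\begin{corollary}\label{cor:H}
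There is a series $H\in t^{p+1}\Lambda[[t^{p-1}]]$ of weight $0$, with first coefficient congruent to $B$ modulo $p$, such that the Kummer class in Proposition~\ref{prop:F}(2) is $\AH(H(Q))$.
\end{corollary}

\begin{proof}
Define $H$ by $\AH(H(t))=\prod_{\zeta\in\mu_{p-1}}F(\zeta t,\zeta t)^{\zeta^{-2}/(p-1)}$. Then $H(\zeta t)=\zeta^2H(t)$. The coefficient of $t^2$ has weight $2$, so it vanishes. That of $t^{p+1}$ is given by \eqref{eq:F}. Applying Proposition~\ref{prop:F}(2) to $\zeta y$ shows that $F(\zeta Q,\zeta Q)$ and $F(Q,Q)^{\zeta^2}$ have the same class.
\end{proof}

\subsection{Two families of modules}\label{ss:families}
Every character $G_K\to\F_p^\times$ has the form $\chi_\theta(\sigma)=\sigma\theta/\theta$ with $\theta^{p-1}\in K^\times$, and $\theta$ is unique up to $K^\times$. The character $\chi_p$ corresponds to $\theta^{p-1}=-p$. Put
\[
\fw_\theta=\{w\in K\theta^2:v(w)>0\}.
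\]
The map $\AH$ is a bijection from $\fw_\theta$ onto the $\chi_\theta^2$-eigenspace of the $\Z_p$-module $1+\fm_{K(\theta)}$.

For $w\in\fw_\theta$, let $V(\theta,w)$ be the symplectic module with quotient character $\chi_\theta$ and Kummer class $\AH(w)$. These are all the reducible modules whose Kummer class is that of a unit. The \emph{level} of $w$ is $\lev(w)=(p-1)v(w)\in\Z\cup\{\infty\}$.

For $\lambda\in\Q$, let $\gr_\lambda=\{x\in\oK:v(x)\ge\lambda\}/\{x:v(x)>\lambda\}$. It is a $\ok$-line with a semilinear action of $G_K$. If the denominator of $\lambda$ is prime to $p$, inertia acts through a character whose order is that denominator. In that case the invariants are the classes of elements of $K$.

Let $\beta\in K^\times$ and $\alpha\in K$ satisfy $(p+1)v(\alpha)\ge p\nu+(p-1)v(\beta)$. Put $\lambda=(\nu-(p-1)v(\beta))/(p^2-1)$. Let $W(\alpha,\beta)$ be the kernel of the additive map
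\[
\gr_\lambda\to\gr_{\lambda+\nu},\qquad X\mapsto pX+\alpha X^p-\beta^{p-1}X^{p^2}.
\]
It has order $p^2$. For $X,Y$ in it, $Z=\beta(XY^p-X^pY)\in\gr_{\nu/(p-1)}$ satisfies $Z^p=-pZ$. So $Z$ is the class of $\xi-1$ for a unique $\xi\in\mu_p$, and we put $\langle X,Y\rangle=\xi$.

If the inequality for $\alpha$ is strict, then $W(\alpha,\beta)=W(0,\beta)$. If it is an equality, then $(p-1)\lambda\in\Z$ and inertia acts by scalars. Clearly
\begin{equation}\label{eq:minus}
V(\theta,w)^-=V(\theta,r_pw),\qquad W(\alpha,\beta)^-=W(\alpha,r_p\beta).
\end{equation}

Part (1) of the next lemma is the theory of the canonical subgroup, due to Lubin and Katz \cite[Chapter 3]{KatzP}.

\begin{lemma}\label{lem:newton}
Let $E/K$ have potentially good reduction. Then $m\ge0$, with equality exactly in the ordinary case.
\begin{enumerate}
\item If $m<p\nu$, the non-zero points of $\hat E[p]$ with largest $v_0$ span a stable line $C$. The character of $E[p]/C$ is $\chi_\theta$ with $\theta^{p-1}=A$. If $m>0$, the points outside $C$ have $v_0=m/(p(p^2-1))$.
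\item If $m\ge p\nu$, all non-zero points of $E[p]$ have $v_0=\nu/(p^2-1)$, and $E[p]\simeq W(A,B)$.
\end{enumerate}
Moreover, $B$ does not vanish at any supersingular point in characteristic $p$.
\end{lemma}

\begin{proof}
Work with the good equation, where $v(A)=m/(p+1)$. In the supersingular case the coefficient $U$ of $t^{p^2}$ in $[p](t)$ is a unit. The Newton polygon of $[p](t)$ is then the lower convex hull of $(1,\nu)$, $(p,v(A))$ and $(p^2,0)$. In the ordinary case it joins $(1,\nu)$ to $(p,0)$. This gives the valuations.

In (1), the non-zero points of $C$ satisfy $t^{p-1}\approx-p/A$, a relation that does not depend on the equation. The characters of $C$ and $E[p]/C$ have product $\chi_p$, which proves the claim.

In (2), taking the leading term of $t$ is an injective homomorphism. It identifies $E[p]$ with the kernel of $pX+AX^p+UX^{p^2}$ on $\gr_{\nu/(p^2-1)}$. Let $P,Q$ be a basis, with leading terms $X,Y$. By Proposition~\ref{prop:F}, the class of $e_p(P,Q)-1$ in $\gr_{\nu/(p-1)}$ is $Z=B(XY^p-X^pY)$. It is non-zero, so $B$ is a unit.

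The equation satisfied by $X$ and $Y$ gives $Z^p=pB^{p-1}Z/U$. On the other hand $Z^p=-pZ$. So $U\approx-B^{p-1}$. Returning to the given equation over $K$, where $t$ is Galois equivariant, we get $E[p]\simeq W(A,B)$.

Finally, any supersingular equation over a finite field lifts to an unramified extension of $\Q_p$, and (2) applies to the lift.
\end{proof}

In particular $v(B)=(p+1)\delta/12$ for every potentially supersingular curve.

\begin{lemma}\label{lem:values}
The set $\cA$ consists of the values of $A$ on potentially ordinary equations over $K$. The set $\cB$ consists of the values of $B$ on potentially supersingular ones. Moreover $K^{\times(p-1)/2}\subset\cA$.
\end{lemma}

\begin{proof}
Rescaling an equation multiplies $A$ and $B$ by $(p-1)$-th and $(p+1)$-th powers, and these include $1+\fm_K$. So only leading terms matter. If the reduction of $j(E)$ is not $0$ or $1728$, then $E$ is a quadratic twist of a curve with good reduction. If it is $1728$ or $0$, the leading term is that for $y^2=x^3+a_4x$ or $y^2=x^3+a_6$, with $a_4$ or $a_6$ arbitrary. This gives the cosets in \eqref{eq:AB}.

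A curve over $k$ of trace $1$ has a rational point of order $p$. By Lemma~\ref{lem:newton}(1), its lifts have $A\in K^{\times(p-1)}$. Their quadratic twists give the last claim.
\end{proof}

\subsection{The $p$-torsion module}

\begin{proposition}\label{prop:ord}
The modules $E[p]$ with $E/K$ potentially ordinary are exactly the $V(\theta,w)$ with $\theta^{p-1}\in\cA$.
\end{proposition}

\begin{proof}
Let $E$ be potentially ordinary and let $\theta^{p-1}=A(E)$. Put $L=K(\theta)$ and $\Gamma=\Gal(L/K)$. As $v(\theta)=\delta/12$, the curve $E$ has good reduction $\oE$ over $L$. By Lemma~\ref{lem:newton}(1), $\oE$ has a $k_L$-rational point of order $p$.

We use Serre--Tate theory \cite[\S\S1--2]{KatzST}. The lifts of $\oE$ to $\cO_L$ are classified by the extensions of the \'etale part of $E[p^\infty]$ by its connected part. These form the group $\cF(\fm_L)$, where $\cF$ is an unramified twist of $\hat{\mathbb G}_m$. Our point of order $p$ identifies $\cF[p]$ with $\mu_p$. The Kummer class of a lift is its image under the connecting map
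\[
\cF(\fm_L)/p\longrightarrow H^1_{\mathrm{fppf}}(\cO_L,\mu_p)=\cO_L^\times/\cO_L^{\times p}.
\]
This map is injective, and both groups have order $p^{[L:\Q_p]}\#\mu_p(L)$. So it is bijective.

The group $\Gamma$ acts on $\oE$, and hence on its lifts. The connecting map is equivariant once its target is twisted by $\chi_\theta^{-2}$. As $p\nmid\#\Gamma$, the invariant lifts map onto the $\chi_\theta^2$-eigenspace. An invariant lift carries a descent datum, so it comes from a curve over $K$. Thus $E[p]$ is some $V(\theta,w)$, and every $w$ occurs. Lemma~\ref{lem:values} completes the proof.
\end{proof}

\begin{lemma}\label{lem:hensel}
Let $\beta\in\cB$ and $v(u)=v(\beta)/(p+1)$. Let $\Psi_1,\Psi_2\in K[[a_4,a_6]]$ be such that
\[
u^{-(p-1)}\Psi_1(u^4X,u^6Y)\quad\text{and}\quad u^{-(p+1)}\Psi_2(u^4X,u^6Y)
\]
have integral coefficients tending to $0$ and reduce to $A(X,Y)$ and $B(X,Y)$. Then some potentially supersingular equation over $K$ satisfies $\Psi_1=0$ and $\Psi_2=\beta$.
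\end{lemma}

\begin{proof}
Choose a potentially supersingular $E_0/K$ with $B(E_0)=\beta$. Its good equation reduces to a supersingular point that solves the reduced system. At this point $dA\ne0$. The Euler vector field sends $A$ to $(p-1)A=0$ and $B$ to $(p+1)B\ne0$. So $dA$ and $dB$ are independent. By Hensel's lemma, the system has exactly one solution over $\oK$ in the residue class of $E_0$. The system and the residue class are stable under $G_K$, so this solution is defined over $K$.
\end{proof}

\begin{theorem}\label{thm:ss}
\begin{enumerate}
\item Every $W(\alpha,\beta)$ with $\beta\in\cB$ is realizable.
\item Let $E/K$ be potentially supersingular. Let $C\subset E[p]$ be a stable line with quotient character $\chi_\theta$, and let $y\in E[p]\setminus C$. Then the Kummer class of $(C,y)$ is $\AH(w)$ for some $w\in\cB\theta^{p+1}$ with $0<\lev(w)<(p+1)\nu$. If $m=p\nu$, or if $m<p\nu$ and $C$ is the line of Lemma~\ref{lem:newton}(1), we can take $\lev(w)=m$.
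\item Every $V(\theta,w)$ with $w\in\cB\theta^{p+1}$ and $0<\lev(w)<(p+1)\nu$ is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma~\ref{lem:hensel} to $\Psi_1=A-\alpha$ and $\Psi_2=B$. The resulting curve has $m\ge p\nu$, and Lemma~\ref{lem:newton}(2) applies.

For (2), let $\varphi:E\to E'=E/C$ be the quotient map and $Q=\varphi(y)$. Then $\sigma Q=\chi_\theta(\sigma)Q$, so $t(Q)\in K^\times\theta$. By Corollary~\ref{cor:H} the Kummer class is $\AH(w)$, where
\[
w=H(Q)\in K\theta^{p+1},\qquad w\approx B(E')\,t(Q)^{p+1}.
\]
So $w\in\cB\theta^{p+1}$ and $\lev(w)=(p^2-1)v_0(Q)$. The Newton polygon for $E'$ gives $0<v_0(Q)<\nu/(p-1)$, which is the required bound.

On the good equations, $\varphi$ is given by an integral series of Weierstrass degree $p$ that vanishes on $C$. Hence $v_0(Q)=\sum_{P\in C}v_0(y-P)$. In the two stated cases this is $m/(p^2-1)$, by Lemma~\ref{lem:newton}.

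For (3), write $w=\beta\theta^{p+1}$ and put
\[
\Psi_1=[p](\theta)/\theta^p,\qquad\Psi_2=H(\theta)/\theta^{p+1}.
\]
These involve $\theta$ only through $\theta^{p-1}$, so they lie in $K[[a_4,a_6]]$. With $u$ as in Lemma~\ref{lem:hensel}, the bound on the level says that $0<v(u\theta)<\nu/(p-1)$. So the term $p/(u\theta)^{p-1}$ and all terms containing a positive power of $u\theta$ reduce to zero, and the lemma applies.

It gives a curve $E'/K$ with a point $Q$ of order $p$ such that $t(Q)=\theta$ and $H(Q)=w$. We have $\sigma Q=\chi_\theta(\sigma)Q$, so $E=E'/\langle Q\rangle$ is defined over $K$. The dual isogeny $E\to E'$ maps $E[p]$ onto $\langle Q\rangle$. Corollary~\ref{cor:H} gives $E[p]\simeq V(\theta,w)$.
\end{proof}

\subsection{Points on $\Xp$}
For $\beta\in K^\times$ put $\delta(\beta)=12v(\beta)/(p+1)$. If $f$ is odd, then $\gcd(p+1,q-1)=2$. For $n\mid p+1$, the group $K^{\times n}$ then consists of all elements with valuation divisible by $n$ when $n$ is odd, and of the squares among them when $n$ is even.

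\begin{lemma}\label{lem:B}
Let $f$ be odd and $p\equiv3\pmod4$. There is a sign $\epsilon=\pm1$ with the following property. An element $\beta\in K^\times$ lies in $\cB$ if and only if $\delta(\beta)\in D$ and either $\epsilon\beta$ is a square, or $p\equiv3\pmod8$ and $\delta(\beta)\in3\Z$.
\end{lemma}

\begin{proof}
The supersingular $j$-invariants in $k$ lie in $k\cap\F_{p^2}=\F_p$. So in \eqref{eq:AB} we may take $\oE$ over $\F_p$. The value $1728$ is supersingular, and $0$ is supersingular if and only if $p\equiv2\pmod3$. On the cosets for $j=1728$, for $j=0$ and for any other $j$, the function $\delta(\beta)$ has image $3\Z$, $2\Z$ and $6\Z$ respectively. Note that $-1$ is not a square in $k$.

If $p\equiv3\pmod8$, then $(p+1)/4$ is odd. So the coset for $1728$ contains every $\beta$ with $\delta(\beta)\in3\Z$. The coset for $0$, if present, has even exponent and defines $\epsilon$.

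If $p\equiv7\pmod8$, all the exponents are even. We must show that $B(\oE)/B(\oE')$ is a square for any two supersingular curves over $\F_p$. Both have trace $0$, so they are isogenous. Let $\psi:\oE\to\oE'$ have least degree $n$. It is not divisible by Frobenius or by an integer greater than $1$, so $p\nmid n$. As in \cite[\S8]{FM}, $T^2+p$ has a root modulo each prime $r\mid n$. Thus $r=2$ or $(-p/r)=1$, and so $(n/p)=1$.

Lift $\psi$ to an isogeny over $\Z_p$, acting on tangent spaces by a unit $c$. It multiplies the leading terms of $p$-torsion points by $c$ and raises the Weil pairing to the power $n$. Lemma~\ref{lem:newton}(2) gives Robert's relation $c^{p+1}B(\oE')=nB(\oE)$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:S}
If \textup{(S)} fails, then $\Xp(K)\ne\emptyset$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tate}, Proposition~\ref{prop:ord} and \eqref{eq:minus}, we may assume that $E$ is potentially supersingular. If $m\ge p\nu$, then $E[p]\simeq W(A,\beta)$ with $\beta=B$ and $\delta(\beta)=\delta$. If $m<p\nu$, then $E[p]\simeq V(\theta,\beta\theta^{p+1})$ with $\theta^{p-1}=A$, $\beta\in\cB$ and level $m$. This forces $\delta(\beta)=-\delta$. By Theorem~\ref{thm:ss} and \eqref{eq:minus}, it suffices to show that $r_p\beta\in\cB$.

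The set $\cB$ is stable under $K^{\times(p+1)/2}$. This group contains $r_p$ if $f$ is even, because $\F_p^\times=\F_{p^2}^{\times(p+1)}$. It also contains $r_p$ if $f$ is odd and $p\equiv1\pmod4$.

In the remaining cases $f$ is odd and $p\equiv3\pmod8$. We have $3\mid\delta$, by assumption if $p\equiv11\pmod{24}$ and because $D=3\Z$ if $p\equiv19\pmod{24}$. Lemma~\ref{lem:B} applies.
\end{proof}

From now on we assume (S) and take $r_p=-1$. By Lemma~\ref{lem:B},
\begin{equation}\label{eq:sign}
\beta\in\cB\ \text{ and }\ \delta(\beta)=\pm\delta\quad\Longrightarrow\quad\epsilon\beta\in K^{\times2}\ \text{ and }\ -\beta\notin\cB.
\end{equation}

\begin{theorem}\label{thm:irr}
If $m>p\nu$, then $\Xp(K)=\emptyset$ if and only if the first row of Table~\ref{t:atp} holds.
\end{theorem}

\begin{proof}
We have $E[p]^-\simeq W(0,-B)\subset\gr_\lambda$, where $\lambda=\nu/(p^2-1)-\delta/12$. This module is a line over $\F_{p^2}$. Galois acts on it semilinearly, so the image has order prime to $p$. Since
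\[
(p-1)\lambda=(\delta-\delta^*)/12-v(B),
\]
inertia acts through $\F_p^\times$ if and only if $\delta^*-\delta\in12\Z$. In that case the image is abelian, and Lemma~\ref{lem:basic}(2) gives a point.

Otherwise inertia spans $\F_{p^2}$ and acts irreducibly. By Lemmas~\ref{lem:tate} and~\ref{lem:newton}, a curve realizing $E[p]^-$ has $p$-torsion $W(0,\beta)$ with $\beta\in\cB$. An isomorphism $W(0,-B)\to W(0,\beta)$ respects the algebra spanned by inertia. So it is linear or conjugate-linear over $\F_{p^2}$, and has the form $X\mapsto cX$ or $X\mapsto cX^p$. By equivariance, $c$ is the class of an element of $K^\times$.

Now compare the pairings. The first form gives $\beta c^{p+1}\approx-B$, which is excluded by \eqref{eq:sign}. Using $Z^p=-pZ$, the second gives $p\beta c^{p+1}\approx B^p$. Conversely, $X\mapsto X^p$ is an isomorphism $W(0,-B)\to W(0,B^p/p)$. By Theorem~\ref{thm:ss}(1), a point therefore exists if and only if $1/(pB)\in\cB$.

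We have $\delta(1/(pB))=\delta^*$. By \eqref{eq:sign}, $\epsilon/(pB)$ is a square if and only if $p$ is. Lemma~\ref{lem:B} completes the proof.
\end{proof}

For $w,w'\in\fw_\theta$, write $w\sim w'$ if $\AH(w)/\AH(w')$ is a $p$-th power in $K(\theta)$.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item If $\lev(w')\in\{p,\dots,(\nu-1)p\}$ and $\lev(w)\ge\lev(w')$, then $w\sim w''$ for some $w''\approx w'$.
\item If $w\sim w'$ and $w\not\approx w'$, then $\min(\lev w,\lev w')$ is divisible by $p$ or at least $p\nu$.
\item Let $\varsigma\in K\theta^2$ satisfy $\varsigma^{p-1}=-p$. For $\gamma,\gamma'\in\cO_K$ we have $\gamma\varsigma^p\sim\gamma'\varsigma^p$ if and only if $\Tr_{k/\F_p}\bar\gamma=\Tr_{k/\F_p}\bar\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transport the group law of $1+\fm_{K(\theta)}$ to $\fw_\theta$. The eigenspace is a direct summand, so $w\sim w'$ if and only if their difference is $[p]x$ for some $x\in\fw_\theta$. We have $[p]x=px+x^p$, up to terms of valuation greater than $\min(v(px),v(x^p))$. If $\lev(x)<\nu$, then $[p]x\approx x^p$. Otherwise $\lev([p]x)\ge p\nu$. This proves (2).

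Let $w_0\in\fw_\theta$ have level $pi$ with $0<i<\nu$. As $i\equiv pi\pmod{p-1}$, there is $x_0\in\fw_\theta$ of level $i$. Then $w_0/x_0^p$ is a unit of $K$, and $k$ is perfect. So $w_0\approx[p]x$ for some $x$. To prove (1), first use this to raise the level of $w$ above that of $w'$, if necessary. Then add an element $[p]x\approx w'$.

For (3), all elements of level greater than $p\nu$ are multiples of $p$. Modulo these, $[p](c\varsigma)\equiv(c^p-c)\varsigma^p$ for $c\in\cO_K$. The elements $\bar c^p-\bar c$ form the kernel of the trace.
\end{proof}

\begin{theorem}\label{thm:red}
If $m\le p\nu$, then $\Xp(K)=\emptyset$ if and only if $E$ satisfies its row of Table~\ref{t:atp}.
\end{theorem}

\begin{proof}
Suppose first that $m=p\nu$. Let $\kappa^{p-1}=p/A$, and let $c\in k^\times$ be the residue of the unit $-p^pB^{p-1}/A^{p+1}$. Dividing by $\kappa$ shows that $W(A,B)$ is the twist by $\chi_\kappa$ of the unramified module
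\[
M=\{X\in\ok:X+X^p+cX^{p^2}=0\}.
\]
If Frobenius is semisimple on $M$, Lemma~\ref{lem:basic}(2) gives a point. If not, $E[p]$ has a stable line $C$ without complement, and the quotient character satisfies $\chi_\theta^2=\chi_p$. Then $K\theta^2$ contains an element $\varsigma$ as in Lemma~\ref{lem:levels}(3).

For $f=1$, Frobenius has minimal polynomial $cT^2+T+1$ on $M$. It is non-semisimple if and only if $4c=1$, that is, $-4p/A^2\in K^{\times(p-1)}$. Its eigenvalue is then $-2$. The points of $C$ satisfy $t^{p-1}\approx-2p/A$, so we may take $\theta^{p-1}=A/2$.

If $m<p\nu$, take $C$ and $\theta^{p-1}=A$ from Lemma~\ref{lem:newton}(1). In all the cases that remain, Theorem~\ref{thm:ss}(2) gives
\[
E[p]^-\simeq V(\theta,-w),\qquad w=\beta\theta^{p+1},\qquad\beta\in\cB,\qquad\lev(w)=m.
\]

Suppose that $m=p\nu$ and $f>1$. Write $w=\gamma\varsigma^p$. The extension is non-split, so $\Tr\bar\gamma\ne0$. The quadratic form $x\mapsto\Tr(\bar\gamma x^2)$ is non-degenerate of rank $f\geq 2$ over $\F_p$, so it represents $-\Tr\bar\gamma$. Thus $x^2w\sim-w$ for some $x\in k^\times$. Since $k^{\times2}=k^{\times(p+1)}$, we have $x^2w\in\cB\theta^{p+1}$. Theorem~\ref{thm:ss}(3) gives a point.

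In the other cases $v(\theta^{p-1})=v(A)$. It remains to show that there is a point if and only if $\theta^{p-1}\in\cA$ or $\Sigma\ne\emptyset$. For $\beta'\in\cB$ and $\delta'=-\delta(\beta')$ we have
\[
\lev(\beta'\theta^{p+1})=m-\frac{p^2-1}{12}(\delta'-\delta),
\]
and $\delta'$ runs over $D$ by Lemma~\ref{lem:B}. So $\Sigma\ne\emptyset$ if and only if some element of $\cB\theta^{p+1}$ has level at most $m$ and in $\{p,\dots,(\nu-1)p\}$. Also $\delta(\beta)=-\delta$, so $-\beta\notin\cB$ by \eqref{eq:sign}.

If $\theta^{p-1}\in\cA$, Proposition~\ref{prop:ord} gives a point. If $\Sigma\ne\emptyset$, then $-w$ is equivalent to an element of $\cB\theta^{p+1}$ of level less than $p\nu$, by Lemma~\ref{lem:levels}(1). Theorem~\ref{thm:ss}(3) gives a point.

Conversely, let $\theta^{p-1}\notin\cA$ and $\Sigma=\emptyset$, and suppose that $E'$ realizes $V(\theta,-w)$. If $m<p\nu$, then $p\nmid m$, so $w\not\sim0$ by Lemma~\ref{lem:levels}(2). Hence $C$ is the only stable line in both cases. We have $\chi_\theta^2\ne1$, since $K^{\times(p-1)/2}\subset\cA$. So $E'$ is not potentially multiplicative. It is not potentially ordinary either, by Lemmas~\ref{lem:newton}(1) and~\ref{lem:values}.

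Theorem~\ref{thm:ss}(2) now gives $w'\in\cB\theta^{p+1}$ of positive level with $w'\sim-w$. Since $\Sigma=\emptyset$, Lemma~\ref{lem:levels}(2) shows that $w'\approx-w$ or $m=p\nu\le\lev(w')$. In the latter case $f=1$, and Lemma~\ref{lem:levels}(3) again gives $w'\approx-w$. Therefore $-\beta\in\cB$, a contradiction.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The first assertion is Lemma~\ref{lem:twist}. Potentially multiplicative curves give exactly the modules of Tate type, by Lemma~\ref{lem:tate}. For $\ell\ne p$, the other curves give exactly the modules in (1), by Proposition~\ref{prop:lift}.

For $\ell=p$, potentially ordinary curves give exactly (a), by Proposition~\ref{prop:ord}. Potentially supersingular curves give modules in (b) or (c), by Lemmas~\ref{lem:newton} and~\ref{lem:values} and Theorem~\ref{thm:ss}(2). All of these occur, by parts (1) and (3) of Theorem~\ref{thm:ss}.
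\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:away}]
If $E$ is potentially multiplicative, Lemma~\ref{lem:tate} gives a point. If $e\le2$, apply Theorem~\ref{thm:good} to a quadratic twist with good reduction. If $e\ge3$, apply Theorem~\ref{thm:e3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atp}]
Combine Proposition~\ref{prop:S} with Theorems~\ref{thm:irr} and~\ref{thm:red}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
Assume (S) and $p>12\nu$. If $m>p\nu$, the first row of Table~\ref{t:atp} holds because $\delta^*\notin\Z$.

If $m\le p\nu$, the integer $h=12m/(p+1)=12v(A)-(p-1)\delta$ satisfies $0<h<p-1$. So $p\nmid m$ and $m<(p^2-1)/12$. It follows that $m<p\nu$ and $\Sigma=\emptyset$. If $A$ were in $\cA$, then $p-1$ would divide $12v(A)$ and hence $h$. So the last row holds.

If $p=12\nu-1$, take $K=\Q_p(\varpi)$ with $\varpi^\nu=p$, and $E:y^2=x^3+\varpi^4$. Then (S) holds, $A=0$, $\delta=8$ and $\delta^*=-9$. Either $p\equiv3\pmod8$, or $\nu$ is even and $\sqrt p\in K$. In both cases the first row fails.
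\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The argument of Lemma~\ref{lem:basic}(2) gives points at the archimedean places. If $p\equiv1\pmod4$, then (S) and the first row of Table~\ref{t:away} fail. If $p\equiv5\pmod{24}$, then $(2/p)=(3/p)=-1$. The other rows then fail too, since the last one only occurs for $\ell\le3$.
\end{proof}

\begin{example}
Let $p=7$ and $E:y^2=x^3+x$, over a finite extension $K/\Q_7$. Here $A=0$, $\delta=0$ and $\delta^*=-3\nu/2$. By Theorem~\ref{thm:atp}, $X_E^-(7)(K)\ne\emptyset$ if and only if $f$ is even, $\sqrt7\in K$, or $8\mid\nu$. So there are points over $\Q_7(\sqrt7)$ but not over $\Q_7(\sqrt{-7})$.

The obstruction can be checked on the plane quartic model of \cite[(7.6)]{PSS}. After a linear change of variables it reads
\[
4(x^2-3sd)^2+s^4=7d^2(d^2+6s^2).
\]
If $f$ is odd, then $-1$ is not a square in $k$, so any $K$-point can be scaled to have $d=1$ and $x,s\in\fm_K$. If $v(x^2-3s)<2v(s)$, then $7$ is a square in $K$. Otherwise $v(s)=2v(x)$ and $\nu=4v(s)$, so $8\mid\nu$.
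\end{example}

\begin{thebibliography}{99}
\bibitem{AHS} M. Ando, M. J. Hopkins and N. P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. 146 (2001).
\bibitem{AS} M. Ando and N. P. Strickland, \emph{Weil pairings and Morava $K$-theory}, Topology 40 (2001).
\bibitem{BKX} F. Bars, A. Kontogeorgis and X. Xarles, \emph{Bielliptic and hyperelliptic modular curves $X(N)$ and the group $\Aut(X(N))$}, Acta Arith. 161 (2013).
\bibitem{Breen} L. Breen, \emph{Fonctions th\^eta et th\'eor\`eme du cube}, Lecture Notes in Math. 980, Springer, 1983.
\bibitem{Cal} F. Calegari, \emph{Mod $p$ representations on elliptic curves}, Pacific J. Math. 225 (2006).
\bibitem{CFF} J. Castro-Moreno, E. Florit and N. Freitas, \emph{On inertial types of elliptic curves}, arXiv:2512.05023.
\bibitem{DFV} L. Demb\'el\'e, N. Freitas and J. Voight, \emph{On Galois inertial types of elliptic curves over $\Q_\ell$}, arXiv:2203.07787.
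\bibitem{Edix} B. Edixhoven, \emph{Modular parametrizations at primes of bad reduction}, manuscript, 2001.
\bibitem{FK} N. Freitas and A. Kraus, \emph{On the symplectic type of isomorphisms of the $p$-torsion of elliptic curves}, Mem. Amer. Math. Soc. 277 (2022).
\bibitem{FM} N. Freitas and D. Mocanu, \emph{Local points on twists of $X(p)$ with applications}, arXiv:2509.04294.
\bibitem{KatzP} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973.
\bibitem{KatzST} N. M. Katz, \emph{Serre--Tate local moduli}, in Lecture Notes in Math. 868, Springer, 1981.
\bibitem{KM} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, 1985.
\bibitem{Kraus} A. Kraus, \emph{D\'etermination du poids et du conducteur associ\'es aux repr\'esentations des points de $p$-torsion d'une courbe elliptique}, Dissertationes Math. 364 (1997).
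\bibitem{OY} Y. Ozeki and M. Yoshida, \emph{Fields of definition of $p$-torsion points of elliptic curves and their ramification}, arXiv:2609.06554.
\bibitem{PSS} B. Poonen, E. F. Schaefer and M. Stoll, \emph{Twists of $X(7)$ and primitive solutions to $x^2+y^3=z^7$}, Duke Math. J. 137 (2007).
\bibitem{Robert} G. Robert, \emph{Congruences entre s\'eries d'Eisenstein, dans le cas supersingulier}, Invent. Math. 61 (1980).
\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).
\bibitem{SBT} N. I. Shepherd-Barron and R. Taylor, \emph{Mod $2$ and mod $5$ icosahedral representations}, J. Amer. Math. Soc. 10 (1997).
\bibitem{Sil} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.
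\bibitem{Tate} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).
\bibitem{Wat} W. C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969).
\end{thebibliography}

\end{document}
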